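\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Es}{\mathcal{E}^{\star}}
\newcommand{\Ep}{\mathcal{E}^{\mathrm{PD}}}
\newcommand{\Ec}{\mathcal{E}^{\circ}}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\title{Sharp bounds on the fiscal exposure of efficient trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest budget that always covers the deficit of an efficient, truthful market exceeds the mean deficit. Le, H\"am\"al\"ainen and Barilla (2026) bound this excess from above with a price-decomposable mechanism. We prove matching lower bounds. For all market sizes and type distributions, that mechanism is within a factor of three of the optimal excess. If each distribution is shared by at least $k\ge3$ traders, at most a fraction $(2\log k+10)/(k-2)$ of its excess is avoidable, and the leading term is best possible. This determines the asymptotic excess in large markets, including the constant. For $n$ buyers and $n$ sellers with fixed continuous positive densities, we also give a formula for the optimal excess with relative error $O(n^{-2})$.

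\medskip
\noindent\textbf{JEL-codes:} D82, D47, D44, C61
\end{abstract}

\maketitle

\section{Introduction}

A market that trades efficiently among privately informed participants has to be subsidized \citep{Vickrey,MS}. Whoever pays the subsidy needs to know its average, and also the budget that covers it whatever the types turn out to be. \citet{LHB}, henceforth LHB, study this budget for mechanisms that are efficient, truthful in dominant strategies and interim individually rational. They call the gap between the smallest sufficient budget and the mean deficit the \emph{deficit excess}.

Their main theorem on market thickness (Theorem 3) is an upper bound. With $n$ i.i.d.\ buyers and $n$ i.i.d.\ sellers, the excess is at most $(n-\frac12)\nu^{n-1}$, for an explicit $\nu<1$, if the two sides have different medians. It is $O(n^{-1/2})$ if the medians agree and the densities are bounded away from zero. The bound comes from a \emph{price-decomposable mechanism}, which solves a separate binary problem at each price. LHB show that this mechanism is optimal when all medians agree and both sides have odd size, and asymptotically optimal for uniform types. For general distributions they leave open how far it is from the optimum.

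In this paper, we close this gap in large markets and bound it in all markets. First, the optimal excess is always at least one third of the price-decomposable excess. When every distribution is shared by at least $k\ge3$ traders, the ratio is at least
\[
1-\frac{2\log k+10}{k-2}
\]
(Theorem~\ref{thm:main}). These bounds allow unbalanced markets and need no regularity. The term $(2\log k)/k$ cannot be improved, and a large number of traders does not by itself bring the ratio to one (Proposition~\ref{prop:sharp}).

Second, we replace the upper bounds in LHB's theorem by asymptotic equalities (Theorem~\ref{thm:rate}). In the regular case with distinct medians, the excess is asymptotic to an explicit constant times $\nu^n$. With a common median and continuous positive densities, it is asymptotically a fraction $1/\sqrt{\pi n}$ of the mean deficit.

Third, we go beyond the accuracy of the price-decomposable mechanism. Theorem~\ref{thm:second} gives the optimal excess up to a factor $1+O(n^{-2})$. It identifies a loss of order $1/n$ that this mechanism incurs and the optimum avoids.

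The lower bounds come from the dual problem of LHB, in which Nature correlates the types while keeping any set of all but one of them independent. The difficulty is that one distribution has to be nearly optimal at all prices together. We cut the type space at the medians, solve a packing problem in a single piece, and glue the pieces by an explicit formula. The upper bound in Theorem~\ref{thm:second} uses rebates built from order statistics.

\subsection*{Related Literature}
The model, the duality theorem and the price-decomposable mechanism are due to LHB. Their dual is a multistochastic transport problem in the sense of \citet{GKZ19,GKZ22}. The problem at a single price concerns $N$ events of which any $N-1$ are independent; \citet{NRT} describe all such laws. \citet{Kemperman} bounds order statistics under limited independence. \citet{Mallows} solves the case of three uniform variables, where the bounds at different thresholds already fail to be attainable together.

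We borrow two further ideas. The dyadic construction behind the factor three is a coarse version of the bitwise-addition coupling of \citet{GKZ19}. The rebates are a truncation of the alternating rebates of \citet{Moulin} and \citet{GC}.

\section{Model}

\subsection{Environment}
There are $n\ge1$ buyers with unit demand and $m\ge1$ sellers with unit supply, and $N=n+m$. Preferences are quasilinear. The type $\theta_a\in[0,1]$ of trader $a$ is a value $v_i$ or a cost $c_j$. Types are independent, and the distribution function $F_a$ of $\theta_a$ has a density and support $[0,1]$. We write $\mu$ for the product prior and $W$ for the efficient gains from trade. Expectations without a subscript are taken under $\mu$.

\subsection{Desiderata}
Let $\delta^\star$ be the infimum of the worst-case deficit over mechanisms that are efficient, truthful in dominant strategies and interim individually rational. Let $\bar\delta$ be their common mean deficit when the participation constraints bind. The deficit excess is $\Es=\delta^\star-\bar\delta$.

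Let $\Lambda$ be the set of \emph{couplings}: laws of the type profile under which any $N-1$ types have their prior joint law. Theorem 1 of LHB states that
\[
\Es=(N-1)\max_{\lambda\in\Lambda}\bigl(\E_\lambda[W]-\E[W]\bigr).
\]
We often use the following consequence of the definition of $\Lambda$. Conditional on the types outside a group of $k$ traders, any $k-1$ members of the group are independent and have their prior distributions.

\subsection{Reformulation price by price}
At price $p$, a buyer is \emph{willing} if $v_i\ge p$ and a seller is willing if $c_j\le p$. Let $\mu_p$ and $\lambda_p$ be the laws of the willingness profile $\y\in\{0,1\}^N$ under $\mu$ and $\lambda$, and let $|\y|=\sum_ay_a$. By Lemma 2 of LHB, each $\lambda\in\Lambda$ satisfies
\[
\lambda_p(\y)=\mu_p(\y)+(-1)^{|\y|}\epsilon_p(\lambda),
\qquad
\epsilon_p(\lambda)\le\eb_p:=\min_{|\y|\text{ odd}}\mu_p(\y),
\]
for a scalar $\epsilon_p(\lambda)$. Their price-by-price decomposition of $W$ then gives
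\begin{equation}\label{eq:dual}
\Es=K\max_{\lambda\in\Lambda}\int_0^1\epsilon_p(\lambda)\dd p
\;\le\;
\Ep:=K\int_0^1\eb_p\dd p,
\qquad K=(N-1)\binom{N-2}{n-1}.
\end{equation}
The price-decomposable mechanism has worst-case deficit $\bar\delta+\Ep$ (their Claim 5).

To make these quantities explicit, put
\[
b_a(p)=\min\{F_a(p),1-F_a(p)\},\qquad
b(p)=\max_ab_a(p),\qquad
B(p)=\prod_ab_a(p).
\]
Fix a price $p\in(0,1)$ that is nobody's median. Let $R_p$ be the event that every trader is on her less likely side of $p$, so that $\mu(R_p)=B(p)$. Let $\y(p)$ be the willingness profile on $R_p$. We call $p$ \emph{even} or \emph{odd} according to the parity of $|\y(p)|$. Then
\begin{equation}\label{eq:eps}
\epsilon_p(\lambda)=(-1)^{|\y(p)|}\bigl(\lambda(R_p)-B(p)\bigr),
\qquad
\eb_p=
\begin{cases}
B(p), & p\text{ odd},\\[2pt]
B(p)\dfrac{1-b(p)}{b(p)}, & p\text{ even}.
\end{cases}
\end{equation}
Indeed, $\y(p)$ is the least likely profile. If it is even, the least likely odd profile switches one trader with $b_a(p)=b(p)$.

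\section{General two-sided markets}

\subsection{The price-by-price bound is nearly exact}

\begin{theorem}[Matching Lower Bounds]\label{thm:main}\leavevmode
\begin{enumerate}
\item[i.] In every market, $\frac13\Ep\le\Es\le\Ep$.
\item[ii.] If each distribution that occurs in the market belongs to at least $k\ge3$ traders, then
\[
\Bigl(1-\frac{2\log k+10}{k-2}\Bigr)\Ep\le\Es\le\Ep.
\]
\end{enumerate}
In each case, a single coupling attains the stated fraction of $\eb_p$ at almost every price.
\end{theorem}

When each side is i.i.d., part ii applies with $k=\min\{n,m\}$. The price-decomposable mechanism is therefore asymptotically optimal as both sides grow, uniformly over the distributions and the relative sizes of the sides. Proofs not given in the text are in the appendix.

\subsection{Packings}
Let $z_a=1$ if trader $a$ is willing at her own median and $z_a=0$ otherwise, and let $x_a=2b_a(\theta_a)$. The pair $(z_a,x_a)$ determines $\theta_a$. Under $\mu$, the \emph{cell} $\z$ is uniform on $\{0,1\}^N$ and $x$ is independently uniform on $[0,1]^N$. Up to null sets,
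\[
R_p=\{\z=\y(p),\ x_a\le2b_a(p)\text{ for all }a\}.
\]
Write $\langle\cdot\rangle_p$ for the average over the box $\prod_a[0,2b_a(p)]$. For a set $T$ of traders, write $A_T$ for the operator that averages over $x_T\in[0,1]^T$.

A \emph{packing} is a function $\rho\ge0$ on $[0,1]^N$ with $A_{\{a\}}\rho\le1$ almost everywhere, for every $a$. Its unused capacities are $w_T=A_T(1-\rho)$. They satisfy $w_T\le1$, and $w_T\ge0$ if $T\ne\emptyset$. The next lemma places a packing in several even cells and spreads the unused capacity over the other cells. Let $\z\triangle\z'$ be the set of traders on which two cells differ.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\rho$ be a packing and $Z$ a set of even cells, and put $S_{\z}=\sum_{\z'\in Z}w_{\z\triangle\z'}$. Suppose that $\eta\ge0$ and $S_{\z}\le1+\eta$ for every even $\z$. Then
\[
\frac{\mathrm d\lambda}{\mathrm d\mu}(\z,x)=1+(-1)^{|\z|}\,\frac{1-2S_{\z}(x)}{1+2\eta}
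\]
defines a coupling, and
\begin{equation}\label{eq:glue}
\epsilon_p(\lambda)=\frac{B(p)}{1+2\eta}\,\bigl\langle1-2S_{\y(p)}\bigr\rangle_p .
\end{equation}
\end{lemma}

\begin{proof}
On even cells the density is nonnegative by assumption. On an odd cell every set $\z\triangle\z'$ is nonempty, so $S_{\z}\ge0$ and the density is again nonnegative. Since $A_{\{a\}}w_T=w_{T\cup\{a\}}$, the function $A_{\{a\}}S_{\z}$ does not depend on $z_a$. Averaging the density over $(z_a,x_a)$ therefore gives one, so $\lambda\in\Lambda$. Formula \eqref{eq:glue} follows from \eqref{eq:eps}.
\end{proof}

The packing $\rho=1$ gives the parity coupling that LHB use under a common median. It has $\epsilon_p=B(p)$, which is optimal at odd prices. At even prices it misses the factor $(1-b)/b$, which can be arbitrarily large. For part ii we instead keep only the profiles whose two largest coordinates are close, and give them more weight as they approach the origin. When many traders are alike, few profiles are discarded.

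\subsection{The cost of consistency across prices}
Some loss is unavoidable, because nearby even prices compete with each other.

\begin{lemma}[Two Thresholds]\label{lem:two}
Let $X_1,\dots,X_k$ be uniform on $[0,1]$, with $k\ge3$ and any $k-1$ of them independent. Put $L(t)=t^{k-1}-\Pr(\max_aX_a\le t)$. For $0<t<s\le1$,
\[
(k-1)L(t)+L(s)\ge(k-1)\,t^{k-3}(s-t)(2t-s).
\]
\end{lemma}

\begin{proof}
For each $a$, $L(t)$ is the probability that $X_a$ is the only variable above $t$. Fix $a\ne1$ and consider the event that $t<X_a\le s$ and $X_j\le t$ for all $j\notin\{1,a\}$. It has probability $(s-t)t^{k-2}$. Its part with $X_1\le t$ has probability at most $L(t)$. Its part with $t<X_1\le s$ has probability at most $(s-t)^2t^{k-3}$, as we see by dropping the condition on one $X_j$. The parts with $X_1>s$ are disjoint for different $a$, and on each of them $X_1$ is the only variable above $s$. Their total probability is thus at most $L(s)$. Summing over $a\ne1$ gives the claim.
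\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[i.] With $k$ buyers drawn from $F$ and $k$ sellers drawn from $G$,
\[
\sup_{F,G}\Bigl(1-\frac{\Es}{\Ep}\Bigr)=\frac{2\log k+O(\log\log k)}{k}.
\]
\item[ii.] For every $n\ge3$ and $m\ge1$, there are distributions $(F_a)$ with $\Es<\frac45\Ep$.
\end{enumerate}
\end{proposition}

The same lemma shows that LHB's sufficient condition for exact optimality is necessary.

\begin{proposition}[Exactness]\label{prop:exact}
Let $n\ge3$ buyers be drawn from $F$ and $m\ge3$ sellers from $G$. Then $\Es=\Ep$ if and only if $n$ and $m$ are odd and $F$ and $G$ have the same median.
\end{proposition}

\section{The effect of market thickness}

We now fix $F$ and $G$, with densities $f,g$ and medians $p_F,p_G$, and take $n$ buyers from $F$ and $n$ sellers from $G$. A subscript records the market size. Put
\[
\beta=\min\{F,1-F\},\qquad \sigma=\min\{G,1-G\},\qquad \nu=4\max_p\beta(p)\sigma(p).
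\]
Then $b=\max\{\beta,\sigma\}$, $B=(\beta\sigma)^n$ and $K_n=\frac n2\binom{2n}{n}$.

Relabeling buyers as sellers and sellers as buyers complements each willingness profile. Since $N=2n$, this preserves parity, and hence both sides of \eqref{eq:dual}. We may therefore assume $p_G\le p_F$. Prices between the medians have $\y(p)=\mathbf 0$ and are even. All other prices have the parity of $n$.

\subsection{The deficit excess in large markets}

\begin{theorem}[Asymptotic Deficit Excess]\label{thm:rate}
For all $F$ and $G$,
\begin{equation}\label{eq:rate}
\Es_n\sim\frac12\sqrt{\frac n\pi}\int_0^1\bigl[4\beta(p)\sigma(p)\bigr]^n\,\frac{1-b(p)}{b(p)}\dd p,
\end{equation}
and in particular $(\Es_n)^{1/n}\to\nu$. Suppose that $h=\log(\beta\sigma)$ has a unique maximizer $p_0$.
\begin{enumerate}
\item[i.] If $h$ is twice differentiable at $p_0$ and $h''(p_0)<0$, then
\[
\Es_n\sim\frac{1-b(p_0)}{b(p_0)}\,\frac{\nu^n}{\sqrt{2|h''(p_0)|}}.
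\]
\item[ii.] If $p_0$ is a median of $F$ or $G$, and $h$ has finite nonzero one-sided derivatives there, then
\[
\Es_n\sim\Bigl(\frac1{|h'_-(p_0)|}+\frac1{|h'_+(p_0)|}\Bigr)\frac{\nu^n}{2\sqrt{\pi n}}.
\]
\end{enumerate}
\end{theorem}

The integral bound in LHB's Theorem 3 has the weight $1/b$ where \eqref{eq:rate} has $(1-b)/b$. Their bound $(n-\frac12)\nu^{n-1}$ is too large by a factor of order $n$ in case i and $n^{3/2}$ in case ii.

Suppose that the medians coincide and the densities are continuous and positive. Then case ii reads
\[
\Es_n\sim\frac{1}{2\,[f(p_0)+g(p_0)]\sqrt{\pi n}}.
\]
Here the mean deficit tends to $1/(2[f(p_0)+g(p_0)])$, by \citet{Tatur} or Proposition 4 of LHB. Thus $\Es_n/\bar\delta_n\sim1/\sqrt{\pi n}$, whatever the densities are.

\subsection{Beyond the price-by-price bound}
For fixed distributions we can be more precise. Let $V=\max_iv_i$ and $C=\min_jc_j$, so that $V<C$ means that no trade is profitable. Put $Q=\max\{F(C),1-G(V)\}$ and
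\begin{equation}\label{eq:circ}
\Ec_n=K_n\left\{\int_0^1B(p)\dd p+\E\Bigl[(C-V)^+\Bigl(\frac1Q-2\Bigr)^+\Bigr]\right\}.
\end{equation}
This expression involves only the prior. Its second term vanishes when the medians coincide.

\begin{theorem}[Second-order Formula]\label{thm:second}
For all $n$ and all $F,G$ with $p_G\le p_F$, we have $\Es_n\ge\Ec_n$. If $f$ and $g$ are continuous on $[0,1]$ and positive on $(0,1)$, then
\[
\Es_n=\bigl(1+O(n^{-2})\bigr)\,\Ec_n .
\]
\end{theorem}

Between the medians, Nature wants to raise the probability that $V<p<C$. The price-by-price bound lets it multiply that probability by $1/b(p)$. But one type profile serves every price in $(V,C)$, and Nature can essentially use only the smallest of the corresponding multipliers. That multiplier is $\max\{2,1/Q\}$.

\begin{corollary}\label{cor:loss}
Let $f$ and $g$ be continuous on $[0,1]$ and positive on $(0,1)$.
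\begin{enumerate}
\item[i.] In case i of Theorem~\ref{thm:rate},
$\displaystyle 1-\frac{\Es_n}{\Ep_n}\sim\frac1{(1-b(p_0))\,n}$.
\item[ii.] With a common median $p_0$, along even $n$,
$\displaystyle 1-\frac{\Es_n}{\Ep_n}\sim\frac{2\min\{f(p_0),g(p_0)\}}{(f(p_0)+g(p_0))\,n}$.
\end{enumerate}
\end{corollary}

\begin{example}[Uniform types]
For even $n$, LHB place $\Es_n/\Ep_n$ between $n/(n+1)$ and $1$. By Theorem~\ref{thm:second}, the ratio is $n/(n+1)+O(n^{-2})$.
\end{example}

\begin{example}[Triangular types]
Let $F(p)=p^2$ and $G(p)=1-(1-p)^2$. Then $p_0=\frac12$, $\nu=b(p_0)=\frac14$ and $h''(p_0)=-16$. Hence $\Es_n\sim\frac{3}{4\sqrt2}\,4^{-n}$, while the exponential bound of LHB is $(4n-2)4^{-n}$. The avoidable share of the price-decomposable excess is asymptotic to $4/(3n)$.
\end{example}

\section{Concluding remarks}

A designer who treats each price separately holds at most three times the necessary reserve above the mean deficit. In a market with many traders of each kind, she holds almost exactly the necessary reserve. Two questions remain. The best constant in part i of Theorem~\ref{thm:main} lies in $[\frac13,\frac45)$, and we have not determined it. Our results also concern only the optimal value, so they do not settle LHB's conjecture that continuous participation charges attain it.

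\appendix

\section{Proofs for general markets}

\subsection{Proof of Theorem~\ref{thm:main}, part i}
The upper bound is \eqref{eq:dual}. For the lower bound, write $U=2b(p)\in(0,1]$, so that $\eb_p=B(p)(2/U-1)$ at even prices. Let $\chi$ equal $1$ on $(0,\frac12]$, $-1$ on $(\frac12,1]$ and $0$ elsewhere. Define
\[
\rho(x)=1+\sum_{j\ge0}2^j\prod_{a=1}^N\chi(2^jx_a).
\]
The $j$th term has $L^1$ norm $2^{j(1-N)}$, so the series converges in $L^1$. If $x\in(0,1]^N$ has largest coordinate in $(2^{-J-1},2^{-J}]$, then
\[
\rho(x)=1+\sum_{j<J}2^j\pm2^J=2^J\pm2^J\ge0.
\]
Each factor $\chi(2^jx_a)$ has mean zero, so $A_{\{a\}}\rho=1$. Hence $\rho$ is a packing with $w_T=0$ for $T\ne\emptyset$.

Apply Lemma~\ref{lem:glue} with $Z$ the set of all even cells and $\eta=0$. At odd prices, $\epsilon_p=B(p)=\eb_p$. At even prices, $\epsilon_p=B(p)(2\langle\rho\rangle_p-1)$. Choose $J\ge0$ with $U\in(2^{-J-1},2^{-J}]$. Every term of the series has a nonnegative box average, because $\int_0^u\chi(2^jx)\dd x\ge0$ for all $u\ge0$. The terms with $j<J$ equal $2^j$ on the box. Thus $\langle\rho\rangle_p\ge2^J$, and
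\[
\frac{\epsilon_p}{\eb_p}\ge\frac{2^{J+1}-1}{2^{J+2}-1}\ge\frac13 .
\]
Integrating over prices completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}, part ii}
For $3\le k\le24$ we have $(2\log k+10)/(k-2)\ge2/3$, so part i suffices. Let $k\ge25$ and set
\[
\tau=k^{-1/(k-2)},\qquad \eta=\frac2{k-1}.
\]

\emph{Step 1: the packing.} Let $x_{(1)}\ge x_{(2)}$ be the two largest coordinates of $x$, and define
\[
\rho(x)=\max\Bigl\{1,\frac{\tau}{x_{(1)}}\Bigr\}\,\one\{x_{(2)}\ge\tau x_{(1)}\}.
\]
Fix $x_{-a}$ with largest coordinate $t>0$. Then $\rho$ is at most $\max\{1,\tau/t\}$, and it vanishes unless $x_a\le\min\{1,t/\tau\}$. The product of these two numbers is one, so $\rho$ is a packing.

Now let $|T|=d\ge1$ and let $x_T$ be uniform on $[0,1]^T$. Fix the other coordinates, and let $t$ be the largest of them ($t=0$ if there are none). Splitting according to whether the overall maximum lies outside or inside $T$,
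\begin{equation}\label{eq:gap}
\Pr\bigl(x_{(2)}<\tau x_{(1)}\bigr)\le(\tau t)^d+\int_t^1d\,(\tau s)^{d-1}\dd s\le\tau^{d-1}.
\end{equation}
Since $1-\rho\le\one\{x_{(2)}<\tau x_{(1)}\}$, we obtain, for every $T$,
\begin{equation}\label{eq:waste}
w_T\le\min\{1,\tau^{|T|-1}\}.
\end{equation}

At any price, the longest side $U=2b(p)$ of the box belongs to at least $k$ traders. The event in \eqref{eq:gap} is invariant under scaling. After dividing $x$ by $U$, we see that it occupies at most a fraction $\tau^{k-1}\le1/k$ of the box. On the rest of the box, $\rho\ge\tau/U$. Therefore
\begin{equation}\label{eq:mass}
\langle\rho\rangle_p\ge\gamma/U,\qquad \gamma:=\tau(1-1/k).
\end{equation}

\emph{Step 2: gluing.} As $p$ increases, $\y(p)$ passes through cells $\y^0,\dots,\y^M$. Each step switches the traders whose median is crossed, and there are at least $k$ of them. No trader switches twice. Hence $|\y^i\triangle\y^j|\ge k|i-j|$. Let $Z$ consist of the even cells among $\y^0,\dots,\y^M$.

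Fix any cell $\z$, and put $\omega_j=\min\{1,\tau^{|\z\triangle\y^j|-1}\}$. By \eqref{eq:waste}, $S_{\z}\le\sum_j\omega_j$. The triangle inequality gives, for $i\ne j$,
\begin{equation}\label{eq:product}
\omega_i\omega_j\le\tau^{k|i-j|-2}\le k^{-|i-j|}.
\end{equation}
Let $\omega_i$ be the largest of the $\omega_j$. If $\omega_i\le\frac12$, we use $\omega_j\le k^{-|i-j|/2}$ for $j\ne i$ to get
\[
\sum_j\omega_j\le\frac12+\frac2{\sqrt k-1}\le1.
\]
If $\omega_i>\frac12$, then \eqref{eq:product} gives $\sum_j\omega_j\le\omega_i+\eta/\omega_i$. This is at most $1+\eta$, because $\eta\le\omega_i\le1$. So Lemma~\ref{lem:glue} applies.

\emph{Step 3: the value at each price.} Take $\z=\y(p)=\y^i$. Then $\omega_i=1$, and \eqref{eq:product} gives $\sum_{j\ne i}\omega_j\le\eta$. If $p$ is odd, then $S_{\z}\le\eta$, and \eqref{eq:glue} yields
\[
\frac{\epsilon_p}{\eb_p}\ge\frac{1-2\eta}{1+2\eta}\ge1-4\eta.
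\]
If $p$ is even, then $S_{\z}\le1-\rho+\eta$. By \eqref{eq:glue}, \eqref{eq:mass} and $U\le1$,
\[
\frac{\epsilon_p}{\eb_p}
\ge\frac{2\gamma/U-1-2\eta}{(1+2\eta)(2/U-1)}
=\frac1{1+2\eta}\Bigl(1-\frac{2(1-\gamma)+2\eta U}{2-U}\Bigr)
\ge1-2(1-\gamma)-4\eta.
\]
Finally, $1-\tau\le(\log k)/(k-2)$, so
\[
2(1-\gamma)+4\eta\le\frac{2\log k}{k-2}+\frac2k+\frac8{k-1}\le\frac{2\log k+10}{k-2}.
\]
Integrating over prices completes the proof. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}
In terms of the quantiles $F_a(\theta_a)$, the set $\Lambda$ does not depend on the distributions. Both $\epsilon_p(\lambda)$ and $\eb_p$ are Lipschitz functions of the vector $(F_a(p))_a$, uniformly in $\lambda$. The two expressions in \eqref{eq:dual} therefore make sense for step functions $F_a$, and they are continuous under $L^1$ convergence of the $F_a$. Nondecreasing step functions with values in $[0,1]$ are $L^1$ limits of distribution functions with smooth positive densities. It suffices to give an example with step functions.

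Let $0<d<1$ and $t=1/(2+2d)$, so that $\frac14<t<\frac12$. Give $k\ge3$ buyers the function $F$ equal to $t$ on $(0,1-1/k)$ and to $\frac12$ on $(1-1/k,1)$. Let every other trader be unwilling with probability $\frac14$ at all prices in $(0,1)$.

Fix $\lambda$ and condition on all those other traders being unwilling. Let $L$ be the function in Lemma~\ref{lem:two} for the quantiles of the $k$ buyers. In a least likely odd profile, one of these buyers is willing and nobody else is. Since $\epsilon_p(\lambda)=\lambda_p(\mathbf 0)-\mu_p(\mathbf 0)$,
\[
\eb_p=4^{k-N}F(p)^{k-1}(1-F(p)),
\qquad
\eb_p-\epsilon_p(\lambda)=4^{k-N}L(F(p)).
\]
Integrating and applying Lemma~\ref{lem:two} with $s=\frac12=(1+d)t$ gives
\begin{equation}\label{eq:example}
1-\frac{\Es}{\Ep}
\ge\frac{(k-1)t^{k-1}d(1-d)}{(k-1)t^{k-1}(1-t)+2^{-k}}
=\frac{d(1-d)}{1-t+(1+d)^{k-1}/(2k-2)}.
\end{equation}

For part i, take $n=m=k$ and $d=(\log k-\log\log k)/k$. Then $(1+d)^{k-1}\le k/\log k$, so the last denominator is $\frac12+O(1/\log k)$. The bound becomes $(2\log k-2\log\log k-O(1))/k$. Theorem~\ref{thm:main} gives the matching upper bound. For part ii, take $k=3$ and $d=\frac12$. The bound \eqref{eq:example} is then $12/59>1/5$. \hfill$\square$

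\subsection{Proof of Proposition~\ref{prop:exact}}
Sufficiency is Claim 6 of LHB. For necessity, note that $|\y(p)|$ equals $m$ below both medians, $n$ above both, and $0$ or $n+m$ between them. If the stated condition fails, there is therefore an interval of even prices containing no median. After shrinking it, we may assume that the same side of the market attains $b(p)$ throughout. Suppose it is the buyers; the other case is identical.

If $\Es=\Ep$, an optimal coupling has $\epsilon_p=\eb_p$ almost everywhere. Choose two such prices in the interval, at which $b$ takes values $t$ and $s$ with $t<s<2t$. At either price, the profile in which a given buyer alone is on her more likely side is a least likely odd profile. It therefore has probability zero under the coupling.

Condition on all sellers being on their less likely side of both prices, an event of positive probability. Let $X_i=F(v_i)$ if the prices are below the buyers' median, and $X_i=1-F(v_i)$ otherwise. Then $L(t)=L(s)=0$, which contradicts Lemma~\ref{lem:two}. \hfill$\square$

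\section{Proofs for large markets}

\subsection{Proof of Theorem~\ref{thm:rate}}
Theorem~\ref{thm:main} gives $\Es_n\sim\Ep_n$, and Stirling's formula gives $K_n\sim\frac12\,4^n\sqrt{n/\pi}$. By \eqref{eq:eps}, $\eb_p=B(p)(1-b(p))/b(p)$ except at odd prices, which lie in $(0,p_G)\cup(p_F,1)$.

On each of these two intervals, $\beta\sigma$ is strictly monotone and peaks at a median, where $(1-b)/b=1$. Moreover, $\beta\sigma(1-b)/b\le1$ everywhere. Inserting the weight $(1-b)/b$ therefore changes the integral of $B$ over either interval by a factor $1+o(1)$. This proves \eqref{eq:rate}, and taking $n$th roots gives the limit $\nu$.

Cases i and ii follow from Laplace's method. In case i, the integral in \eqref{eq:rate} is asymptotic to
\[
\nu^n\,\frac{1-b(p_0)}{b(p_0)}\sqrt{\frac{2\pi}{n|h''(p_0)|}}.
\]
In case ii, $b(p_0)=\frac12$, and the two sides of $p_0$ contribute asymptotically $\nu^n/(n|h'_\pm(p_0)|)$. \hfill$\square$

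\subsection{A rebate inequality}

\begin{lemma}\label{lem:rebate}
Let $H$ be a distribution function whose density is continuous on $[0,1]$ and positive on $(0,1)$. Let $n\ge4$, and let $P$ be a law of $(\xi_1,\dots,\xi_n)$ under which any $n-1$ coordinates are i.i.d.\ from $H$. Let
\[
\psi(t)=\bigl(s-\max\{t,\alpha\}\bigr)^+\,\one\{t\in I\},
\]
where $s\in(0,1)$, $\alpha\in[0,1]$, and $I\subseteq[0,1]$ is closed upward. Then
\[
\E_P\bigl[\psi(\max_a\xi_a)\bigr]
\le\frac1{H(s)}\,\E_{H^{\otimes n}}\bigl[\psi(\max_a\xi_a)\bigr]+O(n^{-3})\,H(s)^n,
\]
uniformly in $P$, $\alpha$, $I$, and $s$ in a compact subset of $(0,1)$.
\end{lemma}

\begin{proof}
Let $t_1\ge t_2\ge t_3$ be the three largest coordinates other than $\xi_a$, and define
\[
r_a=\frac{\psi(t_1)}{n-1}-\frac{\psi(t_2)}{(n-1)(n-2)}+\frac{2\psi(t_3)}{(n-1)(n-2)(n-3)}.
\]
Write $\xi_{(j)}$ for the $j$th largest of all $n$ coordinates. As $a$ varies, $t_j$ equals $\xi_{(j)}$ for $n-j$ indices and $\xi_{(j+1)}$ for the other $j$. The sum telescopes:
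\begin{equation}\label{eq:telescope}
\sum_ar_a=\psi(\xi_{(1)})+\binom{n-1}{3}^{-1}\psi(\xi_{(4)}).
\end{equation}
Since $\psi$ is nonnegative and vanishes above $s$, at every profile
\[
\psi(\xi_{(1)})\le\sum_ar_a^+\,\one\{\xi_j\le s\text{ for all }j\ne a\}.
\]
Each summand omits one coordinate, so its expectation under $P$ is the same as under independence. Let $\E'$ denote expectation for i.i.d.\ draws from $H$ conditioned to lie below $s$. Using \eqref{eq:telescope}, $r_a^+=r_a+r_a^-$ and $\psi\le1$, we get
\[
\E_P[\psi(\xi_{(1)})]\le H(s)^{n-1}\Bigl(\E'[\psi(\xi_{(1)})]+O(n^{-3})+n\,\E'[r_1^-]\Bigr).
\]
The first term is the main term of the lemma. It remains to show that $n\,\E'[r_1^-]=O(n^{-3})$.

Put $d_j=s-t_j\ge0$. The form of $\psi$ gives $\psi(t_2)\le d_2$ and $\psi(t_1)\ge\min\{d_1,\psi(t_2)\}$. Hence
\[
(n-1)\,r_1^-\le\Bigl(\frac{d_2}{n-2}-d_1\Bigr)^+.
\]
Under $\E'$, each $s-\xi_j$ has density at most $A$ and exceeds $x$ with probability at most $e^{-\kappa x}$. The constants $A,\kappa>0$ are uniform for $s$ in a compact subset of $(0,1)$. The joint density of $(d_1,d_2)$ is thus at most $n^2A^2e^{-\kappa(n-3)d_2}$. Integrating first over $d_1$,
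\[
(n-1)\,\E'[r_1^-]\le\frac{n^2A^2}{2(n-2)^2}\int_0^\infty x^2e^{-\kappa(n-3)x}\dd x=O(n^{-3}). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}
\emph{Lower bound.} The cell $\z=\mathbf 0$ consists of the profiles with all values below $p_F$ and all costs above $p_G$. On this cell, define
\[
\rho=\one\{V<C\}\max\Bigl\{1,\frac1{2Q}\Bigr\},
\]
viewed as a function of $x$. Fix all types except $v_i$. Within the cell, $v_i<C$ has probability $\min\{1,2F(C)\}$, and $\rho\le\max\{1,1/(2F(C))\}$. So the average of $\rho$ over $v_i$ is at most one. The same argument applies to a seller, with $1-G(V)$ in place of $F(C)$. Thus $\rho$ is a packing.

Let $\lambda^\circ$ be the coupling from Lemma~\ref{lem:glue} with $Z=\{\mathbf 0\}$ and $\eta=0$. For $p\in(p_G,p_F)$, we have $R_p=\{V<p<C\}$, and \eqref{eq:glue} gives
\begin{equation}\label{eq:middle}
\epsilon_p(\lambda^\circ)=B(p)+\E\Bigl[\one\{V<p<C\}\Bigl(\frac1Q-2\Bigr)^+\Bigr].
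\end{equation}
For $p>p_F$, the set $\y(p)\triangle\mathbf 0$ consists of the buyers, and $C>p_F$ on $R_p$. For such costs, $\rho=1$ for all values below $p_F$. Hence $S_{\y(p)}=0$ on $R_p$, and $\epsilon_p(\lambda^\circ)=B(p)$. The same holds for $p<p_G$ by symmetry.

Finally, $Q<\frac12$ implies $V>p_G$ and $C<p_F$. Integrating over prices therefore gives $K_n\int_0^1\epsilon_p(\lambda^\circ)\dd p=\Ec_n$.

\emph{Upper bound outside the medians.} Fix $\lambda\in\Lambda$ and $n\ge4$. If $n$ is odd, then $\epsilon_p(\lambda)\le B(p)$ outside $[p_G,p_F]$. Suppose $n$ is even. For $p<p_G$, the event $R_p$ is that all types lie below $p$, so
\[
\int_0^{p_G}\lambda(R_p)\dd p=\E_\lambda\Bigl[\bigl(p_G-\max\{\max_jc_j,V\}\bigr)^+\Bigr].
\]
Condition on the values. When $V<p_G$, apply Lemma~\ref{lem:rebate} to the costs, with $H=G$, $s=p_G$, $\alpha=V$ and $I=[0,1]$. Here $H(s)=\frac12$ and $2^{-n}\Pr(V<p_G)=B(p_G)$. Subtracting $\int_0^{p_G}B$ from both sides gives
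\begin{equation}\label{eq:outer}
\int_0^{p_G}\epsilon_p(\lambda)\dd p\le\int_0^{p_G}B(p)\dd p+O(n^{-3})B(p_G).
\end{equation}
Conditioning on the costs and using the variables $1-v_i$ gives the analogous bound on $(p_F,1)$, with error $O(n^{-3})B(p_F)$.

\emph{Upper bound between the medians.} Put $V'=\max\{V,p_G\}$ and $C'=\min\{C,p_F\}$. Then
\[
\int_{p_G}^{p_F}\lambda(R_p)\dd p=\E_\lambda[(C'-V')^+],
\qquad
\max\{F(C'),1-G(V')\}=\min\{Q,\tfrac12\}.
\]
Split the expectation according to the event $D=\{1-G(V')\le F(C')\}$.

For the part on $D$, condition on the costs. Only $C>p_G$ contributes, and $D$ is closed upward in $V$. Lemma~\ref{lem:rebate}, with $H=F$, $s=C'$ and $\alpha=p_G$, gives
\[
\E_\lambda[(C'-V')^+\one_D]
\le\E\Bigl[\frac{(C'-V')^+\one_D}{F(C')}\Bigr]+O(n^{-3})\,\E\bigl[F(C')^n\one\{C>p_G\}\bigr].
\]
The last expectation equals
\[
B(p_F)+n\int_{p_G}^{p_F}B(p)\frac{g(p)}{1-G(p)}\dd p
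\le B(p_F)+O(n)\int_0^1B(p)\dd p.
\]
For the part outside $D$, condition on the values and apply the lemma to the variables $1-c_j$, with $s=1-V'$ and $\alpha=1-p_F$. This gives the corresponding inequality, with denominator $1-G(V')$ and with $B(p_G)$ in place of $B(p_F)$ in the error.

The two main terms add up to $\E[(C'-V')^+\max\{2,1/Q\}]$. Subtract $\int_{p_G}^{p_F}B=\E[(C'-V')^+]$, and note that $(V',C')=(V,C)$ when $Q<\frac12$. Together with \eqref{eq:outer} and its analogue, this yields
\[
\int_0^1\epsilon_p(\lambda)\dd p
\le\frac{\Ec_n}{K_n}+O(n^{-3})\Bigl(B(p_G)+B(p_F)+n\int_0^1B(p)\dd p\Bigr).
\]
The function $\log(\beta\sigma)$ is Lipschitz near each median. So $B$ varies by a bounded factor within distance $1/n$ of a median, and $B(p_G)+B(p_F)=O(n)\int_0^1B$. The error is therefore $O(n^{-2})\int_0^1B$, which is $O(n^{-2})\Ec_n/K_n$. Maximizing over $\lambda$ completes the proof. \hfill$\square$

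\subsection{Proof of Corollary~\ref{cor:loss}}
By Theorem~\ref{thm:second}, we may replace $\Es_n$ by $\Ec_n$.

For part i, $h$ is strictly monotone outside $[p_G,p_F]$ and has a kink at each median, so $p_G<p_0<p_F$. Prices outside this interval contribute an exponentially small share. Inside it, \eqref{eq:eps} and \eqref{eq:middle} give
\[
\eb_p-\epsilon_p(\lambda^\circ)=B(p)\Delta_n(p),
\qquad
\Delta_n(p)=\E\Bigl[\frac1{b(p)}-\max\Bigl\{2,\frac1Q\Bigr\}\Bigm|V<p<C\Bigr].
\]
Conditional on $V<p<C$, the variables $n(C-p)$ and $n(p-V)$ have uniformly exponential tails. Hence $n\Delta_n$ is uniformly bounded.

Take $p=p_0+t/\sqrt n$ with $t\ne0$. The two variables converge in law to exponentials with rates $g/(1-G)$ and $f/F$, evaluated at $p_0$. These rates are equal because $h'(p_0)=0$. Thus both
\[
n\Bigl(\frac{F(C)}{F(p)}-1\Bigr)
\quad\text{and}\quad
n\Bigl(\frac{1-G(V)}{1-G(p)}-1\Bigr)
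\]
converge in law to exponentials with mean one. Also $n|F(p)+G(p)-1|\to\infty$. So, with probability tending to one, the maxima defining $Q$ and $b(p)$ are attained by the same side of the market. Since $b(p_0)<\frac12$, it follows that $n\Delta_n(p)\to1/b(p_0)$. Laplace's method and dominated convergence give
\[
\Ep_n-\Ec_n\sim\frac{K_n}{n\,b(p_0)}\int_0^1B(p)\dd p,
\qquad
\Ep_n\sim K_n\frac{1-b(p_0)}{b(p_0)}\int_0^1B(p)\dd p.
\]
Dividing proves part i.

For part ii, almost all prices are even, $\Ec_n=K_n\int_0^1B$, and $\Ep_n-\Ec_n=K_n\int_0^1B\,(1/b-2)$. As $p\to p_0$,
\[
\frac1{b(p)}-2\sim4\min\{f(p_0),g(p_0)\}\,|p-p_0|,
\qquad
h(p_0)-h(p)\sim2\,[f(p_0)+g(p_0)]\,|p-p_0|.
\]
Under the weight $B$, the mean of $|p-p_0|$ is therefore asymptotic to $1/(2n[f(p_0)+g(p_0)])$, which gives the claim. \hfill$\square$

\end{document}
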